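# Slow decay and collapse in the evolution of random networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a rigorous analysis of the attack and reconstruction model of Chi, Yang and Cai, in which a node of highest degree is repeatedly stripped of its links and reconnected at random. Simulations suggested a stationary invulnerability $I_c\propto\langle k\rangle^{-1.485}$. We prove that no finite stationary value exists, and we find the law that replaces it. For large $\langle k\rangle$ and after an initial stage, $1/I(s)$ equals the $N/s$ quantile of the initial degree distribution up to an error $O(\ln\langle k\rangle)$. During the slow decay the links are evenly spread, and at fixed $\langle k\rangle$ the mean clustering coefficient is $O(1/N)$. The true stationary state is a single star. When $Np\to\infty$ and $p\to0$, it is reached abruptly, after $(\pi/(2\sqrt3)+o(1))\,p^{-1}(1-p)^{-N}$ steps.

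## I. Introduction

Communication systems, societies and ecosystems are commonly modelled by random graphs [1], small-world networks [2] or scale-free networks [3]. Since the work of Albert, Jeong and Barabási [4], much attention has gone to what happens when their best connected nodes are attacked.

Less is known when damage and repair alternate. Rate equations can be solved for uniformly random deletion [5]. For degree-dependent deletion they do not close in general, although special repair rules can preserve a degree distribution [6]. Generating functions have been used to study the giant component in a related repair model [7].

Chi, Yang and Cai [8] introduced an extremal model, in the spirit of Bak and Sneppen [9], in which the most connected node is always the one attacked. They measured stability by the invulnerability $I(s)$, the reciprocal of the smallest maximum degree seen up to step $s$. From runs of $10^7$ steps they reported a stationary value $I_c\propto\langle k\rangle^{-1.485}$ and a stationary network made of small, highly clustered groups. Later papers treated scale-free initial networks [10], proposed a positive threshold below which the maximum degree never falls [11], and measured time correlations [12]. These studies are numerical, and we know of no analytical solution of the model.

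In this paper we show that the reported state is a transient. We determine the true stationary state, the growth of $I(s)$, the asymptotic time needed to reach stationarity, and the structure of the network on the way. We start from a monotone quantity of the network with its extremal node removed. The same device was used by Grinfeld, Volkov and Wade [13] for an extremal process of points.

Section II defines the model. Section III contains the results and their proofs. Section IV gives conclusions and open questions.

## II. The Evolution Model

Let $G_0$ be a random graph on a set $V$ of $N$ nodes, with connection probability $p$. Step $s\ge1$ has two parts.

(i) *Attack.* Choose $v_s$ uniformly among the nodes of highest degree in $G_{s-1}$ and delete its links. We call the resulting graph $H_s$ the *core*.

(ii) *Reconstruction.* Form $S_s\subseteq V\setminus\{v_s\}$ by including each node independently with probability $p$. Join $v_s$ to $S_s$ to obtain $G_s$.

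This is also a Moser–Tardos resampling process [14], run far outside the range of the local lemma.

Except in Theorem 1, we assume $p\le1/2$. Put
$$n=N-1,\quad q=1-p,\quad r=p/q,\quad c=np=\langle k\rangle,\quad \lambda=nr ,$$
so that $c\le\lambda\le2c$. The sizes $D_s=|S_s|$ are independent, with
$$b_i=P(D_s=i)=\binom ni r^iq^n,\qquad F(k)=\sum_{i\le k}b_i .$$
For $1\le i\le c$ we have $b_{i-1}/b_i=i/[(n-i+1)r]\le i/c$. Hence
$$F(k-1)\le (k/c)\,F(k)\qquad(1\le k\le c).\tag{1}$$

We write $\Delta(G)$ for the maximum degree and $e(G)$ for the number of links. A *matching* is a graph with $\Delta\le1$. A *star* is a graph whose links all contain one common node. Both may have isolated nodes or be empty. "With high probability" (w.h.p.) means with probability tending to one.

## III. Analytical Results

We begin with the loss of links. Let $R_s=e(H_s)$. Since $v_s$ has degree $D_s$ in $G_s$,
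$$R_{s+1}=R_s+D_s-\Delta(G_s)\le R_s .\tag{2}$$
Let $\ell_s$ be the conditional probability that $R_{s+1}<R_s$, given the history before $S_s$ is drawn. As $R_s$ is a non-increasing, non-negative integer,
$$E\sum_s\ell_s\mathbf 1\{R_s\le m\}\le m,\qquad E\sum_s\ell_s\le ER_1\le Nc/2 .\tag{3}$$

Fix a core with maximum degree $j\ge1$, and let $X$ be its set of nodes of degree $j$. We drop the index $s$. After reconstruction, the highest degree outside $v$ is $J=j+\mathbf 1\{S\cap X\ne\emptyset\}$. Call the set $S$, and the step,

- *losing* if $|S|<J$,
- *tying* if $|S|=J$,
- *idle* if $|S|>J$.

The number $R$ decreases exactly at losing steps, so $\ell\ge F(j-1)$. After an idle step, $v$ is attacked again and the core is unchanged.

The invulnerability and its hitting times are
$$I(s)=1/K(s),\qquad K(s)=\min_{i\le s}\Delta(G_i),\qquad T_k=\min\{s:\Delta(G_s)\le k\},$$
with $1/0=\infty$.

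**Theorem 1 (stationary state).** *Let $N\ge2$ and $0<p<1$. From any initial graph, $G_s$ converges in law to the star whose centre is uniform and is joined to each other node independently with probability $p$. Almost surely $I(s)=\infty$ for all large $s$.*

*Proof.* Any $N$ consecutive steps with $S_s=\emptyset$ produce the empty graph. So the empty graph is accessible from every state, and it can follow itself. The finite chain therefore visits it almost surely and converges to a unique stationary law. Attacking a star leaves an empty core. Together with symmetry among the nodes, this shows that the stated law is stationary. ∎

Thus there is no finite $I_c$ and no positive threshold for the maximum degree. This also covers the scale-free initial networks and other repair probabilities of [10, 11]. We now ask how fast $I(s)$ grows.

**Theorem 2 (hitting times).** *Fix $a\in(0,1)$. There is $c_0(a)$ such that, for $c\ge c_0(a)$, all integers $0\le k\le ac$ and all $s$,*
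$$ET_k\le\frac{N(k+2)}{F(k)},\qquad P(T_k\le s)\le4(k+2)\,p\,s\,F(k)+e^{-N}.\tag{4}$$

*Proof.* A step with $D_s\le k$ either gives $\Delta(G_s)\le k$ or, by (2), lowers $R$. Up to time $T_k$, each value of $R$ is therefore held for at most $1/F(k)$ steps on average.

If $R>n(k+1)/2$, the core has maximum degree at least $k+2$. By (1), such a value is held for at most $1/F(k+1)\le(k+1)/(cF(k))$ steps on average. Hence
$$ET_k\le\frac{n(k+1)/2+1}{F(k)}+\frac{Nc}{2}\cdot\frac{k+1}{cF(k)}\le\frac{N(k+2)}{F(k)} .$$

For the second bound, let $\nu_k(G)$ be the largest number of node-disjoint copies of the star with $k+1$ links in $G$. Then $\nu_k(G)=0$ exactly when $\Delta(G)\le k$. Put $h=\lceil1/((k+2)p)\rceil$, so that $h-1$ such copies cover fewer than $1/p$ nodes.

If $\nu_k(G_0)<h$, deleting a maximum family of copies leaves at least $N(1-1/c)$ nodes spanning at most $aNc/2$ links. For large $c$, a fixed set of that size spans at least $(1+a)Nc/4$ links on average. The Chernoff bound and a union bound give $P(\nu_k(G_0)<h)\le2^Ne^{-\gamma Nc}$ with $\gamma=\gamma(a)>0$. This is at most $e^{-N}$ for large $c$.

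An attack lowers $\nu_k$ by at most one, and a reconstruction cannot lower it. To pass from $h$ to $0$ therefore requires at least $h$ steps $i$ with
$$\nu_k(G_i)=\nu_k(H_i)\le h-1 .\tag{5}$$
Given $H_i$ with $\nu_k(H_i)\le h-1$, let $A$ be the node set of a maximum family, so $|A|<1/p$. Equation (5) forces $|S_i\setminus A|\le k$, since otherwise $v_i$ is the centre of a further disjoint copy. By independence,
$$q^{|A|}P(|S_i\setminus A|\le k)=P(|S_i|\le k,\ S_i\cap A=\emptyset)\le F(k).$$
So (5) has probability at most $q^{-1/p}F(k)\le4F(k)$. By Markov's inequality, it occurs $h$ times in $s$ steps with probability at most $4sF(k)/h$. ∎

For $s\ge N$ define the quantile
$$\kappa(s)=\min\{k:F(k)\ge N/s\}.$$

**Corollary (growth of the invulnerability).** *Let $c\to\infty$, with $\kappa(s)\le ac$ for a fixed $a<1$. With probability $1-O(1/c)$,*
$$1/I(s)=\kappa(s)+O(\ln c),\tag{6}$$
*where the constants depend only on $a$. In particular, if $p\to0$ and $c^{-1}\ln(s/N)\to\theta\in(0,1)$, then in probability*
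$$\langle k\rangle I(s)\to1/\alpha,\qquad\text{where }\ 1-\alpha+\alpha\ln\alpha=\theta,\quad 0<\alpha<1.\tag{7}$$

*Proof.* Put $a'=(1+a)/2$ and $d=1+\lceil3\ln c/\ln(1/a')\rceil$. For large $c$ we have $\kappa+d\le a'c$, so (1) gives
$$F(\kappa+d)\ge c^3N/s,\qquad F(\kappa-d)\le c^{-3}N/s .\tag{8}$$
Theorem 2, applied with $a'$, gives $P(K(s)>\kappa+d)=O(c^{-2})$ and $P(K(s)\le\kappa-d)=O(c^{-1})$. This proves (6).

If $p\to0$ and $k\sim\alpha c$ with $0<\alpha<1$, then (1) and Stirling's formula give
$$\ln F(k)=\ln b_k+O(1)=-c\,[1-\alpha+\alpha\ln\alpha+o(1)].$$
The function $1-\alpha+\alpha\ln\alpha$ is strictly decreasing, and (7) follows. ∎

Equation (7) shows how an apparent power law can arise. At fixed $s/N$, the limiting curve is $c-K+K\ln(K/c)=\ln(s/N)$. Its slope on a log-log plot is
$$-\frac{d\ln I}{d\ln\langle k\rangle}=\frac{1-\alpha}{\alpha\ln(1/\alpha)} .\tag{9}$$
This takes every value in $(1,\infty)$, and equals $1.485$ near $\alpha=0.475$. The slope therefore depends on the observation time.

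As an illustration, take $N=1000$, $p=0.02$ and $s=10^7$, as in [8]. Then $F(5)\approx6.5\times10^{-5}$ and $F(6)\approx2.3\times10^{-4}$, so $\kappa=6$. The reported value is $1/I_c=5$.

We next determine when the stationary state is reached. Let $T$ be the first time at which $G_s$ is a star. Equivalently, $T$ is the number of steps with $R_s>0$.

**Theorem 3 (collapse).** *Let $c\to\infty$ and $p\to0$, and put*
$$t_*=\frac{\pi}{2\sqrt3}\cdot\frac1{p\,(1-p)^{N}} .\tag{10}$$

*(a) Both $T/t_*$ and $T_0/t_*$ converge to $1$ in $L^1$.*

*(b) For $s=\lfloor ut_*\rfloor$ with fixed $0<u<1$, in probability*
$$pR_s\to\tfrac14\left[\sqrt3\cot(\pi u/6)-3\right].\tag{11}$$

*(c) The total variation distance between the law of $G_{\lfloor ut_*\rfloor}$ and the stationary law tends to $1$ for $0<u<1$ and to $0$ for $u>1$.*

If also $c^2=o(N)$, then $t_*\sim\frac{\pi}{2\sqrt3}Ne^{c}/c$. For the parameters above, (10) evaluates to about $3\times10^{10}$ steps.

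Call a core *excited* if its maximum degree is at least two. The main difficulty is to show that excited cores occupy a negligible part of the time. We need a comparison between tying and losing steps. Call $w\in S$ *spare* if $S\setminus\{w\}$ is losing.

**Lemma 1.** *Fix a core with maximum degree $j\ge1$.*

*(a) For any node set $A$, the expected number of spare elements of $S$ in $A$ is at most $r|A|\ell$.*

*(b) All elements of a losing set are spare. A tying set has at least $j$ spare elements and at most one other element, which lies in $X$.*

*(c) A tie has probability at most $\lambda\ell/j$.*

*Proof.* Adding one node to a set multiplies its probability by $r$. A losing set has at most $|A|$ extensions by a node of $A$, which gives (a).

Losing sets have size at most $j$, and all sets of size less than $j$ are losing. A tying set either has size $j$, or has size $j+1$ and meets $X$. In the second case an element is spare unless it is the only member of $S\cap X$. This gives (b). Part (c) follows from (a) and (b) with $A=V\setminus\{v\}$. ∎

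**Lemma 2.** *Let $\Theta$ be the total number of steps with an excited core. Under the assumptions of Theorem 3, $E\Theta=o(n/b_1)=o(1/(rb_0))$.*

*Proof.* Fix $\varepsilon\in(0,1/4)$ and put $\delta=\varepsilon^3$. For a graph, let

- $Y$ be the least number of nodes whose deletion leaves a matching;
- $B$ be the set of nodes in components with at least three nodes;
- $Z$ be the number of components that are paths on five nodes ("5-paths"), and $B_5$ their node set.

Clearly $Z\le Y$. Every node of $B$ either belongs to a minimum deletion set, or lies in a remaining component, of size at most two, adjacent to that set. So for maximum degree $j$,
$$|B|\le(2j+1)Y .\tag{12}$$

*Step 1: cases covered by (3).* We use $b_2\sim\lambda b_1/2$ and $b_3\sim\lambda^2b_1/6$. Note that $j=2$ implies $R\le n$ and $|X|\ge Y$.

- If $j\ge3$, then $\ell\ge b_2$, and $\ell\ge b_3$ when $R>2n$. These steps number at most $2n/b_2+Nc/(2b_3)=o(n/b_1)$ on average.
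- If $j=2$ and $Y>\delta n/2$, then $\ell\ge b_2|X|/n\ge\delta b_2/2$. These number $o(n/b_1)$ on average.
- If $j=2$ and $R\le\varepsilon n$, then $\ell\ge b_1$. These number at most $\varepsilon n/b_1$ on average.

The remaining excited cores have $j=2$, $R>\varepsilon n$ and $Y\le\delta n/2$. We call them *slow*.

*Step 2: a potential.* Put $U=Y+\frac23Z$. This is additive over components, and it has the following property.

(∗) In a graph of maximum degree two, deleting a uniformly chosen node of degree two lowers $U$ by at most $1$ on average.

Indeed, outside the 5-paths a deletion lowers $Y$ by at most one and does not lower $Z$. A 5-path contributes $5/3$ to $U$. This becomes $0$ with probability $1/3$ and $1$ with probability $2/3$, an average decrease of exactly $1$.

Define $\varphi$ by $\varphi(0)=0$, with $\varphi'$ equal to $1$ on $[0,\delta n]$, equal to $0$ on $[2\delta n,\infty)$, and linear in between. Let $U^+,Y^+,Z^+$ refer to the next core. We claim that, for large $n$ and every core,
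$$E[\varphi(U^+)-\varphi(U)]\ge\tfrac13\varepsilon^2\lambda b_1\mathbf 1\{\text{slow}\}-O\big((1+\delta\lambda+r/\delta)\,\ell\big),\tag{13}$$
with an absolute implied constant.

*Step 3: proof of (13).* If $j\le1$, then $U=0$ and there is nothing to prove. Always $Y^+\ge Y-1$, so $\varphi(U)$ does not change if $Y>3\delta n$. Assume therefore that $j\ge2$ and $Y\le3\delta n$.

Let $\sigma$ be the number of spare elements of $S$ in $B_5$. Lemma 1 gives $E\sigma\le15\delta\lambda\ell$. A 5-path survives unless it meets $S$ or contains the next attacked node. In a losing or tying step $|S\cap B_5|\le\sigma+1$, and so
$$U^+-U\ge-3-\sigma .\tag{14}$$

Call a tie *clean* if $|S\setminus B|\ge2$. Any other tie has at least $j-1$ spare elements in $B$. By Lemma 1 and (12), such ties have total probability at most $r|B|\ell/(j-1)\le15\delta\lambda\ell$. Since $0\le\varphi'\le1$, (14) shows that losing steps and unclean ties are covered by the error term in (13). Idle steps change nothing.

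In a clean tie, $v$ and two nodes of $S\setminus B$ form a three-node path disjoint from $B$. The reconstruction thus raises $Y$, and so $Y^+\ge Y$.

If $j\ge3$, the next attacked node has degree at least three, so it cannot lie in a 5-path missed by $S$. Also $B_5\cap X=\emptyset$, so every element of $S\cap B_5$ is spare. A clean tie then has $U^+-U\ge-\sigma$, which is again covered by the error term.

Now let $j=2$. In a clean tie, $S\setminus B$ is a pair $\Pi$. Joining $v$ to $\Pi$ alone creates a triangle or a path on three, four or five nodes. This adds $1+\frac23\chi$ to $U$, where $\chi$ is the indicator that $\Pi$ consists of ends of two different isolated links. There are two cases.

- $S=\Pi$. The next attacked node is uniform among the nodes of degree two. By (∗), the mean change of $U$ is at least $\frac23\chi$.
- $S=\Pi\cup\{x\}$ with $x\in X$. Either $v$ or $x$ is attacked, each with probability $1/2$. Attacking $v$ changes nothing. Given $\Pi$, the node $x$ is uniform in $X$, so by (∗) the mean change of $U$ is non-negative.

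If the core has $g$ isolated links, then $2g(g-1)$ pairs have $\chi=1$. Hence
$$E[U^+-U;\ \text{clean tie}]\ge\tfrac43g(g-1)r^2b_0 .$$
In these steps $\xi=U^+-U$ satisfies $|\xi|\le3$, and
$$\varphi(U+\xi)-\varphi(U)\ge\varphi'(U)\,\xi-\xi^2/(2\delta n).$$
By Lemma 1(c), the quadratic term contributes $O(r\ell/\delta)$. The linear term has non-negative mean.

For a slow core, $U\le\frac53Y\le\delta n$, so $\varphi'(U)=1$. Moreover $g\ge R-|B|\ge(\varepsilon-\frac52\delta)n$, so $g(g-1)\ge\varepsilon^2n^2/4$ for large $n$. The linear term then has mean at least $\frac13\varepsilon^2\lambda b_1$. This proves (13).

*Step 4: summation.* Sum (13) over the steps with $R_s\le n$, which form an interval of time. Using $0\le\varphi\le2\delta n$ and (3), the expected number of slow steps is at most
$$\frac{3}{\varepsilon^2\lambda b_1}\Big[2\delta n+O\big(n(1+\delta\lambda+r/\delta)\big)\Big]=\big(O(\varepsilon)+o(1)\big)\frac n{b_1}.$$
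Adding Step 1 and letting $\varepsilon\to0$ completes the proof. ∎

*Proof of Theorem 3.* Let $\mathcal M_m$ be the class of cores that are matchings with $m\ge1$ links. There are exactly three ways to leave it.

- $S$ is empty. This has probability $b_0$ and leads to $\mathcal M_{m-1}$.
- $S$ is one matched node. This has probability $2mrb_0$ and also leads to $\mathcal M_{m-1}$.
- $S$ consists of ends of two different links, and the attack misses the centre of the resulting 5-path. This has probability $\frac23\cdot2m(m-1)r^2b_0$ and leads to an excited core with $m$ links.

A stay in $\mathcal M_m$ therefore has geometric length with mean $1/w_m$, where
$$w_m=b_0\left[1+2mr+\tfrac43m(m-1)r^2\right].$$
For fixed $x\ge0$, comparison with an integral as $r\to0$ gives
$$rb_0\sum_{m>x/r}\frac1{w_m}\to\Phi(x):=\int_x^\infty\frac{dy}{1+2y+\frac43y^2}=\sqrt3\,\operatorname{arccot}\frac{4x+3}{\sqrt3}.\tag{15}$$
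Let $Q(x)$ be the number of steps with $R_s>x/r$. We show that $rb_0Q(x)\to\Phi(x)$ in $L^1$.

*Upper bound.* Suppose an excited core turns into a matching without losing a link. The step is a tie, and a node $w\ne v$ is attacked. Since $v$ keeps at most one link, $|S|=j=2$, $S\cap X=\emptyset$ and $w\in S$. Any fixed node of $X$ must also lose a link, so $w$ is one of its two neighbours. This event has probability at most $2nr^2b_0=2rb_1\le2r\ell$.

After leaving $\mathcal M_m$, the process therefore returns to it with probability at most $2r$. By Lemma 2 and (15),
$$EQ(x)\le E\Theta+\frac1{1-2r}\sum_{m>x/r}\frac1{w_m}=\frac{\Phi(x)+o(1)}{rb_0}.\tag{16}$$

*Lower bound.* Fix $L>x$. We first show that almost all classes $\mathcal M_m$ with $m\le L/r$ are visited.

Let $\mu_s=\nu_0(H_s)$ be the matching number of the core. By a union bound, w.h.p. $G_0$ has no independent set of size at least $N/2$. Then $\mu_1\ge N/4-1\ge L/r$.

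The number $\mu_s$ drops by at most one per step. It can drop only if $S_s$ lies inside the node set of a fixed maximum matching of $H_s$. When $\mu_s\le L/r$, this has conditional probability $b_0(1+r)^{2\mu_s}\le b_0e^{2L}$.

For each $1\le m\le\mu_1$ there is a drop from $m$ to $m-1$. If $\mathcal M_m$ is never visited, that drop starts from an excited core. So the expected number of unvisited classes with $m\le L/r$ is at most
$$(L/r)\,P(\mu_1<L/r)+b_0e^{2L}E\Theta=o(1/r).\tag{17}$$

Let $\Gamma_m$ be the length of the first stay in $\mathcal M_m$. If there is none, let it be an independent geometric variable with the same mean $1/w_m$. The classes are visited in decreasing order of $m$, so the strong Markov property makes the $\Gamma_m$ independent.

Their sum over $x/r<m\le L/r$ has mean $[\Phi(x)-\Phi(L)+o(1)]/(rb_0)$ and variance at most $L/(rb_0^2)=o((rb_0)^{-2})$. By (17), the terms from unvisited classes have total mean $o(1/(rb_0))$. Hence w.h.p.
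$$rb_0Q(x)\ge\Phi(x)-\Phi(L)-o(1).$$
Since $L$ is arbitrary, this and (16) give the claimed $L^1$ convergence.

*Conclusion.* We have $T=Q(0)$, $\Phi(0)=\pi/(2\sqrt3)$ and $rb_0\sim p(1-p)^N$. Also $T_0\ge T$ and $E(T_0-T)\le1/b_0=o(t_*)$. This proves (a).

By (2), $R_s>x/r$ exactly when $s\le Q(x)$. Solving $\Phi(x)=u\Phi(0)$ gives (b).

On $\{T>s\}$ the graph $G_s$ is not a star. Conditionally on $\{T<s\}$, the core $H_s$ is empty and $v_s$ is uniform by symmetry, so $G_s$ has the stationary law. The total variation distance thus lies between $P(T>s)$ and $P(T\ge s)$. This proves (c). ∎

We turn to the degrees and the structure of the network during the slow decay. Let $e_s(W,W')$ count the ordered pairs in $W\times W'$ that are linked in $G_s$.

**Theorem 4 (structure).** *Let $c\to\infty$, with $\kappa=\kappa(s)\le ac$ for a fixed $a<1$. Then w.h.p., simultaneously for all $W,W'\subseteq V$,*
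$$e_s(W,W')=\frac\kappa N|W||W'|+O\big(N\sqrt{c\ln c}\big).\tag{18}$$

*Proof.* Take $d$ as in (8) and put $k=\kappa-d$. By (2), $R_{s+1}\le NK(s)/2$. Since $e(G_s)\le R_{s+1}+N$, w.h.p.
$$e_s(V,V)\le N(\kappa+d+2).$$
It therefore suffices to prove the lower bound in (18). The upper bound then follows by subtracting $e_s(V\setminus W,V)$ and $e_s(W,V\setminus W')$ from $e_s(V,V)$. We may assume $k\ge2$, since the lower bound is otherwise trivial.

Generate $G_0$ by $N$ preliminary steps that reconstruct the nodes one after another. Among the preliminary steps and steps $1,\dots,s$, call step $i$ *short* if $D_i<k$. Call it *recorded* if it is not short and either it is preliminary or $D_i\le\Delta(H_i)+1$. All other steps are followed by another attack on the same node.

By (8), w.h.p. there are at most $N/c$ short steps. Hence, for all but $N/c+1$ nodes, the last reconstruction up to time $s$ is recorded.

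Since $b_{i+1}\le\lambda b_i$, a core of maximum degree $j\ge1$ has $F(j+1)\le(1+\lambda)^2F(j-1)\le(1+\lambda)^2\ell$. By (3), the expected number of recorded steps is $O(Nc^3)$. So w.h.p. there are at most $M=\lceil Nc^4\rceil$ of them.

From the set drawn at the $i$-th recorded step, choose a uniform $k$-subset $S'_i$. Whether a step is recorded depends only on the past and on the size of its set. Given the earlier subsets and the node being reconstructed, $S'_i$ is therefore uniform among the $k$-sets avoiding that node. If necessary, extend the list to length $M$ with independent uniform $k$-sets.

Order the nodes by their last reconstruction, and cut the order into $\lceil c\rceil$ blocks of size at most $N/c+1$. The *type* of a node consists of its block and its membership of $W$ and $W'$. Put
$$f_u(w)=\mathbf 1\{w\text{ is in an earlier block than }u\}\,\big[\mathbf 1_W(u)\mathbf 1_{W'}(w)+\mathbf 1_{W'}(u)\mathbf 1_W(w)\big].$$
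A link made at the last reconstruction of $u$ is still present if its other end is in an earlier block. Writing $i(u)$ for the index of that reconstruction when it is recorded, we get
$$e_s(W,W')\ge\sum_u\ \sum_{w\in S'_{i(u)}}f_u(w),\tag{19}$$
where $u$ runs over the nodes for which $i(u)$ is defined.

The types and indices depend on the process, so we take a union bound over them. A *pattern* consists of a type for every node, a set of at most $N$ indices in $\{1,\dots,M\}$, and a type for each of these indices. There are at most $(4\lceil c\rceil)^{2N}(eM/N)^N=e^{O(N\ln c)}$ patterns. Each determines a function $f_i:V\to[0,2]$ for each of its indices.

For a fixed pattern, $\xi_i=\sum_{w\in S'_i}f_i(w)$ has conditional mean $\bar\xi_i\ge(k/N)\sum_wf_i(w)-1$. Hoeffding's inequality for sampling without replacement [15] bounds the conditional mean of $e^{-t(\xi_i-\bar\xi_i)}$ by $e^{t^2k/2}$. Successive conditioning gives
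$$P\Big(\sum_i\xi_i<\frac kN\sum_i\sum_wf_i(w)-N-z\Big)\le e^{-z^2/(2Nk)} .$$
Take $z$ to be a large constant times $N\sqrt{c\ln c}$. Then w.h.p. this event fails for every pattern.

Finally, $\sum_{u,w\in V}f_u(w)$ counts the pairs in $W\times W'$ that lie in different blocks. Restricting $u$ as in (19) leaves at least $|W||W'|-3N(N/c+1)$. As $k\le c$, (19) gives
$$e_s(W,W')\ge (k/N)|W||W'|-O(N)-z .$$
Since $\kappa-k=O(\ln c)$, this is the required bound. ∎

Take $W'=V$, and let $W$ be the set of nodes of degree above $\kappa$, or its complement. Equation (18) gives
$$\frac1N\sum_v|\deg v-\kappa|=O\big(\sqrt{c\ln c}\big).$$
In the regime (7), almost all nodes therefore have degree $(\alpha+o(1))c$, and a vanishing fraction are isolated.

In the same regime, (18) shows that any union $W$ of components satisfies $|W|(N-|W|)=o(N^2)$. So one component contains $N-o(N)$ nodes. The network thins out evenly and does not split into small groups.

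The last property is the clustering coefficient $C$. It is the average, over the nodes, of the fraction of pairs of neighbours that are linked. Nodes of degree less than two contribute zero.

**Theorem 5 (clustering).** *For $c\ge1$, $\ \sup_sE\,C(G_s)=O(c^4/N)$, with an absolute constant.*

*Proof.* The coefficient $C$ is at most $3/N$ times the number of triangles. If no node of a triangle in $G_s$ has been attacked, the triangle belongs to $G_0$, which has $O(c^3)$ triangles on average.

Otherwise let $i$ be the last step at which one of its nodes was reconstructed. The triangle consists of $v_i$ and a link of $H_i$ inside $S_i$, and either $i=s$ or step $i$ is not idle. The case $i=s$ contributes at most $p^2ER_1=O(c^3)$ on average.

Removing two elements from a losing or tying set leaves a losing set. So a given link of $H_i$ lies in a non-idle $S_i$ with conditional probability at most $r^2\ell_i$. Each positive value of $R$ is left at most once, so these steps contribute at most
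$$r^2E\sum_iR_i\ell_i\le r^2E[R_1^2]=O(c^4).\qquad∎$$

## IV. Discussion and Conclusions

We have shown that attack and reconstruction never come into balance while the core has links, because the core cannot gain any. Further losses require unusually small reconstructed degrees, and these become rarer as the network thins. The resulting slowdown resembles relaxation through entropy barriers [16], and a finite run can mistake it for stationarity.

The stationary power law of [8] is replaced by the time-dependent laws (6) and (7). The evolution ends at the sharp time (10). The term $\frac43y^2$ in (15) comes from the random breaking of ties, so this rule enters the leading constant $\pi/(2\sqrt3)$.

During the slow decay, the degrees concentrate near $1/I(s)$ and the network keeps a giant component. At fixed $\langle k\rangle$, the clustering coefficient vanishes as $N$ grows. Theorem 5 gives no useful numerical bound at $N=10^4$ and $\langle k\rangle=50$, and we do not account for the large clustering reported there. It does show that such values cannot persist in larger networks.

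Several questions remain. We do not know whether the error in (6) can be reduced to $O(1)$. We have not determined the shape of the degree distribution on the scale $\sqrt c$. The fluctuations of the maximum degree above its record minimum, which bear on the question of self-organized criticality raised in [8], are also open.
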